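\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\der}{{\rm d}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathfrak z}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\done}{\hfill$\square$}
\begin{document}
\title{Second order equations and CR structures\\ with a common class of Fefferman metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The conformal class of Fefferman metrics is an invariant of a second order ODE, of a compatible second order system for one function of $n$ variables, and of a nondegenerate CR structure of dimension $2n+1$. We determine how far it is from being a complete invariant. It is unchanged by duality and by moving the base point along a conformal Killing field. Modulo these operations at most $2^{\lfloor (n-1)/3\rfloor}$ germs share one class. This holds at every point for CR structures and on an open dense set for differential equations. The bound is attained for every $n$ in both settings. In this sense the invariant is complete precisely when $n\le 3$.
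\end{abstract}

\section{Introduction}

The subject of this paper is the problem of recovering a differential equation, or a Cauchy-Riemann (CR) structure, from its Fefferman metrics.

P.~Nurowski and G.~Sparling \cite{NS} solved the point equivalence problem for the equations $y''=Q(x,y,y')$ in parallel with E.~Cartan's treatment of 3-dimensional CR structures. They deduced that the conformal class of the metric
\begin{equation}\label{ns}
g_F=(\der p-Q\der x)\der x-(\der y-p\der x)\big(\der\phi+\tfrac23Q_p\der x+\tfrac16Q_{pp}(\der y-p\der x)\big)
\end{equation}
depends only on the point class of the equation. This is the counterpart of the class introduced in CR geometry by C.~Fefferman \cite{Fef}, see also \cite{BDS,CG1}. The construction for ODEs has since been extended to compatible systems
\begin{equation}\label{pde}
\frac{\partial^2u}{\partial x^a\partial x^b}=Q_{ab}(x,u,\partial u),\qquad a,b=1,\dots,n,
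\end{equation}
by M.~Hammerl, K.~Sagerschnig, J.~\v Silhan, A.~Taghavi-Chabert and V.~\v Z\'adn\'ik \cite{HSSTZ}. An explicit formula for the metric is given in \cite{MFMZ}.

The conformal classes which arise in this way are known. In the CR case they were characterized by Sparling, C.~R.~Graham \cite{Gra}, and A.~\v Cap and A.~R.~Gover \cite{CG2}, and for the systems (\ref{pde}) in \cite{HSSTZ}. We address the complementary question of which structures produce the {\it same} class. The difficulty is that a conformal map need not respect the fibration of the Fefferman space over the original manifold. The theorems on chain preserving maps \cite{Cheng,CZ,MFMZ} start from a map of the original manifolds, so they do not apply. For an ODE whose two basic relative invariants $w_1,w_2$ are nonzero, the Weyl tensor computed in \cite{NS} singles out the fibres and the question is easy. In general the fibration is not determined by the conformal class. The analogous question for $(2,3,5)$ distributions was answered by Sagerschnig and T.~Willse \cite{SW}. We know of no earlier answer for the structures considered here.

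Section 2 recalls the description of Fefferman metrics by parallel tractors and introduces the two obvious operations which preserve them: duality and shifts of the base point.

Section 3 contains the main result, Theorem 1. Its proof shows that there is only one further operation, which dualizes a factor of the tractor bundle. This gives the bound $2^{\lfloor (n-1)/3\rfloor}$, with no assumption on the algebraic type of the curvature. In particular the invariance theorem of \cite{NS} and its generalizations have a converse in dimensions 3, 5 and 7.

In Section 4 we show that the bound is attained for every $n$, both by systems (\ref{pde}) and by strictly pseudoconvex CR structures. Thus the converse fails in every dimension from 9 on. Section 5 returns to the setting of \cite{NS} and gives a sharper statement, valid at all points, for second order ODEs and for strictly pseudoconvex CR structures of dimensions 3 and 5. The calculations needed in Section 4 are collected in the Appendix.

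Several tools are borrowed. Lemma 2 is a form of the splitting theorem for conformal holonomy of F.~Leitner \cite{Lei} and S.~Armstrong \cite{Arm}. Products of Ricci flat cones were used as ambient metrics by Gover and Leitner \cite{GL}. The half-flat case in Section 5 is close to the construction of projective structures from anti-self-dual metrics by M.~Dunajski and S.~West \cite{DW}.

{\it Conventions}

Everything is smooth and local. Two metrics are called conformal if they differ by a nowhere vanishing factor of either sign. This is forced by (\ref{ns}), which changes sign under $y\mapsto -y$.

\section{Second order equations, CR structures and their Fefferman metrics}

The two geometries can be treated together.

\begin{definition}
Let $\eps=\pm1$. An $\eps$-structure on a manifold $N$ of dimension $2n+1$ is a contact distribution $H$ with an endomorphism $I$ such that $I^2=\eps$ and both eigenbundles of $I$ (in $H\otimes\C$ if $\eps=-1$) are involutive of rank $n$. The dual structure is $(H,-I)$.
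\end{definition}

For $\eps=-1$ this is a nondegenerate CR structure and duality is conjugation. For $\eps=1$ it is, locally, a compatible system (\ref{pde}) modulo point transformations. Here $N$ has coordinates $(x^a,u,p_a)$, and we take $I=1$ on the vectors $\partial/\partial p_a$ and $I=-1$ on the total derivatives. Duality exchanges $(x^a,u)$ with the $n+1$ constants of integration. For $n=1$ it is Cartan's duality of ODEs.

The Fefferman space of an $\eps$-structure is a principal bundle $\pi:F\to N$ with a 1-dimensional group, carrying an invariant conformal class. Up to equivalence, the germ of this class at $z\in F$ depends only on the germ of the structure at $q=\pi(z)$. We call it the {\it Fefferman germ} of $(N,q)$.

\begin{definition}
The germ $(N,q')$ is a shift of $(N,q)$ if $q$ and $q'$ are the projections of two points on an integral curve of a conformal Killing field defined on an open subset of $F$. Two germs of $\eps$-structures are related if one passes from the first to the second by finitely many equivalences, dualities and shifts.
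\end{definition}

Related germs have the same Fefferman germ. Note that a shift keeps the structure and moves only the base point.

{\bf Example}\\
For $y''=f(x,y)$ put $s={\rm e}^{-\phi}$. The metric (\ref{ns}) is conformal to
\begin{equation}\label{gf}
g=2\,[\,s(\der p-f\der x)\der x+(\der y-p\der x)\der s\,],
\end{equation}
which has the Killing field $s\partial_p$. The corresponding shifts change the slope $p$ and keep $(x,y)$ fixed.

We shall use the standard tractor bundle $T$ of a conformal manifold $F$ of dimension $2n+2$ \cite{BEG}. It has rank $2n+4$ and carries a metric $h$, a metric connection $\nabla$ with curvature $\Omega$, and a null line subbundle. Let $X$ be a section spanning this line. Then $\xi\mapsto\nabla_\xi X$ identifies $TF$ with $X^\perp/X$, and $g=h(\nabla X,\nabla X)$ belongs to the conformal class. We have $\Omega X=0$, and $\Omega$ induces the Weyl tensor $W$ on $X^\perp/X$. Changing the sign of $g$ only changes the sign of $h$. We need four known facts.

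{\bf (A)} (\cite{Cap}, \cite[Section 2.1]{CG2}) Let $B$ be a parallel skew endomorphism of $T$. The vector field $K_B$ defined by $\nabla_{K_B}X\equiv BX$ mod $X$ is conformal Killing, determines $B$, and satisfies $\Omega(K_B,\cdot)=0$. The Lie derivative of tractors along $K_B$ is $\nabla_{K_B}-B$. Hence the flow of $K_B$ pulls a parallel endomorphism $A$ back to ${\rm e}^{-tB}A{\rm e}^{tB}$.

For $z\in F$ let $\z$ be the Lie algebra of germs at $z$ of parallel skew endomorphisms, and put
$$\J=\{J\in\z: J^2=\eps\}.$$
We call $J\in\J$ {\it admissible} at $z$ if $K_J(z)\neq0$, that is, if $X$ is not an eigenvector of $J$ at $z$. For $\eps=-1$ this is automatic.

{\bf (B)} (\cite{CG1,CG2} for $\eps=-1$; \cite[Section 3, especially 3.6]{HSSTZ} for $\eps=1$) On a Fefferman space $\nabla$ is induced by the Cartan connection of $N$. There is a natural, everywhere admissible $J$ such that $K_J$ is tangent to the fibres,
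$$\pi^*H=\langle X,JX\rangle^\perp/\langle X,JX\rangle,$$
and $I$ is induced by $J$. Conversely, if $J$ is admissible at a point $z$ of any conformal manifold, these formulae define a germ $N(J,z)$ of an $\eps$-structure on the space of integral curves of $K_J$. A neighbourhood of $z$, together with $J$, is then an open part of its Fefferman space.

Thus the germs whose Fefferman germ is $(F,z)$ are exactly the $N(J,z)$. By naturality, $N(J,z)$ and $N(J',z)$ are equivalent iff a germ of a conformal map fixing $z$ takes $J$ to $J'$. The dual of $N(J,z)$ is $N(-J,z)$.

{\bf (C)} (\cite{CGH}) Trivialize $T$ by parallel transport along the rays of a chart centred at $z_0$. All parallel objects become constant. The line $\R X$ becomes a map from $F$ to the quadric $\Q$ of null lines in the fibre $T_{z_0}$. Its differential at $z_0$ is $\nabla X$ mod $X$, so it is a diffeomorphism near $z_0$.

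{\bf (D)} (\cite{CG0}) Let a Ricci flat manifold $C$ have a vector field $X$ with $\nabla X={\rm id}$. The hypersurface on which $X$ is null and nonzero, divided by the flow of $X$, is a conformal manifold. Its tractor bundle, with $h$, $\nabla$ and $X$, is obtained by restricting $TC$ with its metric and Levi-Civita connection.

\section{Structures with a common Fefferman class}

\begin{theorem}
Let $N$ be an $\eps$-structure of dimension $2n+1$. There is an open dense set $N^0\subset N$, equal to $N$ if $\eps=-1$, with the following property. For $q\in N^0$, the germs of $\eps$-structures which have the same Fefferman germ as $(N,q)$ form at most
$$2^{\lfloor (n-1)/3\rfloor}$$
classes of related germs. In particular, if $n\le3$, a germ has the same Fefferman germ as $(N,q)$ if and only if it is related to $(N,q)$.
\end{theorem}

The proof rests on four lemmas. The germs at $z$ of parallel orthogonal endomorphisms are the orthogonal elements of an associative subalgebra of ${\rm End}\,T_z$. They therefore form a real algebraic group with Lie algebra $\z$. Let $Z$ be its identity component in the usual topology.

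\begin{lemma}
Let $J\in\J$. Near $z$ there is an orthogonal decomposition $T=T_1\oplus\dots\oplus T_l$ into $J$-invariant parallel subbundles such that every flat summand has rank 2, and every element of $\J$ is conjugate under $Z$ to one of
$$J_\sigma=\sigma_1J_1+\dots+\sigma_lJ_l,\qquad \sigma_i=\pm1.$$
Here $J_i$ equals $J$ on $T_i$ and vanishes on the other summands.
\end{lemma}

To prove this, call an abelian subalgebra of $\z$ a torus if it is diagonalizable over $\R$ (for $\eps=1$), or if it is the Lie algebra of a compact subgroup (for $\eps=-1$). Each element of $\J$ spans a torus. Any two maximal tori are conjugate under $Z$. For $\eps=1$ this is the conjugacy theorem for split tori of real algebraic groups \cite[\S\S11, 14]{BT}. For $\eps=-1$ it follows from the conjugacy of maximal compact subgroups and of their maximal tori.

Choose a maximal torus $\mathfrak a$ containing $J$. Since $J$ is invertible, the weights of $\mathfrak a$ on $T\otimes\C$ are nonzero. They occur in pairs $\pm\lambda_i$. Let $T_i$ be the real part of the sum of the weight spaces of $\pm\lambda_i$. These subbundles are parallel and mutually orthogonal, and $\mathfrak a$ acts on $T_i$ by real multiples of $J_i$. The $J_i$ span a torus containing $\mathfrak a$, so they span $\mathfrak a$. Any element of $\J$ is therefore conjugate to some $\sum c_iJ_i$, and then $c_i^2=1$. If a flat $T_i$ had rank greater than 2, we could take a non-null parallel section $e$ of it and enlarge $\mathfrak a$ by the restriction of $J$ to $\langle e,Je\rangle$.\done

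From now on $X_i$ denotes the component of $X$ in $T_i$.

\begin{lemma}
A nondegenerate parallel subbundle of $T$ of rank at most 4 is flat.
\end{lemma}

Call the subbundle $T_1$ and its orthogonal complement $T_2$. The quadratic form $h(\xi_1,\xi_1)$ on $T$ is not a multiple of $h$, so it does not vanish on any open subset of $\Q$. By (C) it suffices to work at points where $h(X_1,X_1)=-h(X_2,X_2)\ne0$. There $TF=V_1\oplus V_2$ orthogonally, with $V_i=T_i\cap X_i^\perp$. The curvature preserves $T_i$ and annihilates $X$. So it annihilates $X_i$ and preserves $V_i$, which gives $W(\cdot,\cdot,V_1,V_2)=0$. The pair symmetry and the first Bianchi identity now imply $W=W_1+W_2$, with $W_i$ a curvature tensor on $V_i$. Since $W$ is trace-free, so is $W_1$. As $\dim V_1\le3$ we get $W_1=0$. Thus $\Omega$ vanishes on $T_1=V_1\oplus\R X_1$.\done

The next lemma shows that conjugation by $Z$ amounts to shifting. Put
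$$Z(J,z)=\{\gamma\in Z:\ \gamma^{-1}J\gamma\ \mbox{is admissible at}\ z\}.$$

\begin{lemma}
If $\gamma$ and $\gamma'$ lie in one connected component of $Z(J,z)$, the germs $N(\gamma^{-1}J\gamma,z)$ and $N(\gamma'^{-1}J\gamma',z)$ are related.
\end{lemma}

Indeed, let $J'=\gamma^{-1}J\gamma$. By (B), a neighbourhood of $z$ is part of the Fefferman space of the structure defined by $J'$. For small $B\in\z$ the integral curve of $K_B$ starting at $z$ stays in this neighbourhood up to time 1. Let $z'$ be its endpoint. By (A), $N({\rm e}^{-B}J'{\rm e}^B,z)$ is equivalent to $N(J',z')$, which is a shift of $N(J',z)$. The elements $\gamma{\rm e}^B$ fill a neighbourhood of $\gamma$, so the class of related germs is a locally constant function on $Z(J,z)$.\done

A change of sign on a flat summand need not come from $Z$. It is produced by a reflection.

\begin{lemma}
Let $J_\sigma$ be admissible at $z$ and let $T_i$ have rank 2. If $\eps=1$, assume that $h(X_i,X_i)\neq0$ at $z$. Then changing the sign of $\sigma_i$ replaces $N(J_\sigma,z)$ by an equivalent germ.
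\end{lemma}

Write $K=K_{J_i}$ and $K_{J_\sigma}=\sigma_iK+K'$. The fields $K$ and $K'$ commute by (A). They are orthogonal, because $J_iX\in T_i$ and $(J_\sigma-\sigma_iJ_i)X\in T_i^\perp$.

Suppose first that $h(X_i,X_i)\ne0$ at $z$, and scale $X$ so that $h(X_i,X_i)=\pm1$. In a parallel trivialization of the flat bundle $T_i$ we have $X_i={\rm e}^{tJ_i}X_i(z)$, for a function $t$ vanishing at $z$. Since $h(\nabla X_i,X_i)=0$, the relation $\nabla_KX=J_iX+cX$ holds with $c=0$. Hence
$$\der t(K)=1,\qquad g(K,\cdot)=a\,\der t,\qquad a=h(J_iX_i,J_iX_i)=\pm1.$$
A conformal Killing field of constant nonzero length is Killing. In coordinates $(t,y)$ with $K=\partial_t$ we therefore have $g=a\,\der t^2+g'$, where $g'$ and $K'$ involve only the variables $y$. The isometry $t\mapsto-t$ fixes $z$, reverses $K$ and preserves $K'$. By (A) it reverses $\sigma_i$ and preserves the other signs.

If $\eps=-1$ the bundle $T_i$ is definite, so the only remaining case is $X_i(z)=0$. Then the flow of $K$ fixes $z$ and acts on the tractor fibre at $z$ by ${\rm e}^{tJ_i}$. A conformal germ is determined by its action on one tractor fibre, so the flow is a circle action near $z$. By averaging we choose an invariant $X$. Then $X_i$ is an equivariant submersion to the fibre of $T_i$, which we identify with $\C$. The circle acts trivially on the kernel of its differential at $z$. Averaging again, we find invariant functions $y$ such that $(X_i,y)$ are coordinates. The map $(X_i,y)\mapsto(\bar X_i,y)$ is smooth and fixes $z$. Where $X_i\ne0$ it is the above reflection, with $t=\arg X_i$. By continuity it is conformal, reverses $K$ and preserves $K'$ everywhere.\done

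We now prove Theorem 1. Apply Lemma 1 at a point $z_0$ of the Fefferman space of $N$. Call a nearby point $z$ {\it good} if
\begin{itemize}
\item[(a)] the algebra $\z$ at $z$ is the restriction of the one at $z_0$;
\item[(b)] all $J_\sigma$ are admissible at $z$, and the hypothesis of Lemma 4 holds for all summands of rank 2;
\item[(c)] all the sets $Z(J_\sigma,z)$ are connected.
\end{itemize}
If $\eps=-1$, the point $z_0$ itself is good, since $Z(J_\sigma,z_0)=Z$.

Let $\eps=1$. The dimension of $\z$ is bounded and lower semicontinuous, so it is locally constant on an open dense set. Take $z_0$ in this set. Then (a) holds near $z_0$, and by (C) condition (b) holds on an open dense subset of a neighbourhood of $z_0$.

For (c), let $E$ be an eigenspace of $J_\sigma$. It is null of dimension $n+2$, so ${\bf P}E$ has codimension $n+1$ in $\Q$. The set
$$\{(\gamma,\xi)\in Z\times\Q:\ \gamma\xi\in{\bf P}E\}$$
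is a closed semialgebraic submanifold of codimension $n+1$. The critical values of its projection to $\Q$ form a semialgebraic set of measure zero, which is nowhere dense. Over any other $\xi$ the fibre is empty or a closed submanifold of $Z$ of codimension $n+1\ge2$. In the trivialization (C), $Z(J_\sigma,z)$ is the complement of two disjoint fibres of this kind over $\xi=\R X_z$, one for each eigenspace. Such a complement is connected. Hence (c) also holds on an open dense subset of a neighbourhood of $z_0$. We let $N^0$ be the projection of the open dense set of good points so obtained, as $z_0$ varies.

Let $z$ be good. A germ with Fefferman germ $(F,z)$ is $N(J',z)$ for an admissible $J'\in\J$. By (a) and Lemma 1, $J'=\gamma^{-1}J_\sigma\gamma$. Both $\gamma$ and the identity lie in $Z(J_\sigma,z)$, so by (c) and Lemma 3 the germ is related to $N(J_\sigma,z)$. By Lemma 4 the signs on the flat summands do not matter. Changing all signs is duality. If there are $k$ nonflat summands, we are left with at most $\max(1,2^{k-1})$ classes. Each $T_i$ has even rank, since $J_i$ is skew and invertible on it. By Lemma 2 a nonflat summand has rank at least 6. Thus $6k\le2n+4$, that is, $k-1\le\lfloor(n-1)/3\rfloor$. This proves Theorem 1.\done

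For real analytic structures no point has to be excluded. By analytic continuation we mean the equivalence relation generated by being germs of one connected analytic structure.

\begin{corollary}
The real analytic germs of $\eps$-structures with a given Fefferman germ form at most $2^{\lfloor (n-1)/3\rfloor}$ classes modulo duality and analytic continuation.
\end{corollary}

Indeed, on an analytic conformal manifold all parallel tractors and local conformal maps are analytic. Finitely many elements of $\J$ which are admissible at $z$ remain admissible nearby, so we may continue the corresponding germs to a good point. All structures and equivalences used in the above proof are then analytic.\done

\section{Partially dual structures}

\begin{theorem}
For every $n\ge1$ and $\eps=\pm1$ there is a real analytic $\eps$-structure of dimension $2n+1$, strictly pseudoconvex if $\eps=-1$, for which the number of classes in Theorem 1 equals $2^{\lfloor (n-1)/3\rfloor}$ at every point.
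\end{theorem}

By Theorem 1 it suffices to find at least that many classes at all points of some open set. For $n\le3$ there is nothing to prove, so write
$$n+2=3k+r,\qquad k\ge2,\quad 0\le r\le2.$$
We shall choose 6-dimensional Ricci flat manifolds $C_1,\dots,C_k$. Each will have a vector field $X_i$ with $\nabla X_i={\rm id}$ and a parallel skew endomorphism $J_i$ with $J_i^2=\eps$. Let $C_0$ be the flat space $\C^r$ (for $\eps=-1$) or $\R^{r,r}$ (for $\eps=1$), with its Euler field $X_0$ and a constant $J_0$ of the same kind.

Apply (D) to $C_0\times\dots\times C_k$ and $X=\sum X_i$. This gives a conformal manifold $F$ of dimension $2n+2$ with $T=T_0\oplus\dots\oplus T_k$. We work near a point $z$ at which $X_1,\dots,X_k$ are non-null. Then all the endomorphisms
$$J_\sigma=J_0+\sigma_1J_1+\dots+\sigma_kJ_k$$
are admissible.

Suppose that we have a continuous map $\tau:\J\to\{\pm1\}^k$ such that
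\begin{equation}\label{tau}
\tau(J_\sigma)=\sigma,\qquad\tau(-J)=-\tau(J),\qquad\tau(\varphi^*J)=\tau(J)
\end{equation}
for all conformal germs $\varphi$ fixing $z$. By (B), $\tau(J)$ is then an invariant of the germ $N(J,z)$. Duality changes its sign. A shift along a flow $\varphi_t$ preserves it, because $\varphi_t^*J$ is a continuous path in $\J$. Hence the $N(J_\sigma,z)$ represent at least $2^{k-1}$ classes, as required. It remains to choose the $C_i$ and to construct $\tau$.

In both constructions the curvature operators of $C_i$ span a nonzero space, all of whose nonzero elements have the same image $\Pi_i\subset T_i$. The dimension $d$ of $\Pi_i$ is independent of $i$. Moreover, all these operators are obtained by evaluating the curvature on vectors orthogonal to $X_i$, which are tangent to the null hypersurface. The span of the operators $\Omega(\xi,\eta)$ on $F$ is therefore the direct sum of these $k$ spaces. The images of its elements of rank $d$ are exactly $\Pi_1,\dots,\Pi_k$. Let $S_i$ be the smallest parallel subbundle containing $\Pi_i$. We conclude:
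\begin{itemize}
\item[($*$)] Conformal germs permute the pairs $(\Pi_i,S_i)$. Every $J\in\J$ preserves each $\Pi_i$ and each $S_i$, since it is parallel and commutes with $\Omega$.
\end{itemize}

{\it Differential equations.} Let $(M_i,g_i)$ be the metric (\ref{gf}) of the equation $y''=y^{i+1}$, in the region $y>0$, $s>0$. Let $C_i=M_i\times\{(t,w):t>0\}$, with the metric and the vector field
\begin{equation}\label{amb}
2\,\der t\,\der w+t^2g_i,\qquad X_i=t\partial_t+w\partial_w .
\end{equation}
Since $h(X_i,X_i)=2tw$ and $k\geq 2$, points $z$ of the required kind exist. The following facts are verified in the Appendix.
\begin{itemize}
\item[(1)] $C_i$ is Ricci flat, $\nabla X_i={\rm id}$, and $v_i=\partial_w$ is parallel. There is a parallel skew involution $J_i$ with $J_iv_i=v_i$.
\item[(2)] The curvature has the form described above with $d=2$, and $S_i=TM_i\oplus\R v_i$.
\item[(3)] For $i\ne j$ the metrics $g_i$ and $g_j$ are nowhere locally homothetic, with a factor of either sign.
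\end{itemize}
By (2), $S_i\cap S_i^\perp=\R v_i$. By ($*$) we can define $\tau$ by $Jv_i=\tau_i(J)v_i$.

Let a conformal germ take $S_i$ to $S_j$. It takes $v_i$ to a constant multiple of $v_j$. So it is a homothety from the metric normalized by $h(v_i,X)=1$ to the metric normalized by $h(v_j,X)=1$. It also takes the distribution $S_i\cap X^\perp=TM_i$ to $TM_j$. Now $h(v_i,X)$ is the coordinate $t$ of $C_i$, so these two metrics induce $g_i$ and $g_j$ on the respective leaves. By (3), $i=j$. Thus each line $\R v_i$ is preserved and (\ref{tau}) holds.

{\it CR structures.} Let $\Sigma_1$ be a smooth quintic and $\Sigma_2,\dots,\Sigma_k$ smooth cubics in $\C{\bf P}^3$. We choose them pairwise nonisomorphic, and so that no $\Sigma_i$ is isomorphic to any conjugate surface $\bar\Sigma_j$. This is possible for the following reason. Isomorphisms of such surfaces are projective, because the hyperplane bundle is the canonical or anticanonical bundle. The spaces of cubics and quintics have dimensions 19 and 55, which exceed $\dim{\bf PGL}(4,\C)=15$. So in each degree there is a nonconstant rational invariant with real coefficients. We take surfaces on which it has distinct values in the upper half-plane.

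The $\Sigma_i$ are simply connected and carry analytic K\"ahler-Einstein metrics \cite{Aub,Yau,Tian}. The sign of the Einstein constant is $\kappa=-1$ for $i=1$ and $\kappa=1$ otherwise. After scaling the metric, choose a local potential $\psi$ with $\det(\psi_{a\bar b})={\rm e}^{-3\kappa\psi}$. Let $C_i$ be the product of the chart with $\{\zeta\in\C:\zeta\ne0\}$, with the K\"ahler potential $\Phi=\kappa|\zeta|^2{\rm e}^{\kappa\psi}$. Its metric is
$$\Phi\,\big(\,|\der\zeta/\zeta+\kappa\,\partial\psi|^2+\kappa\,\psi_{a\bar b}\,\der z^a\der\bar z^b\,\big).$$
It has determinant $\kappa|\zeta|^4$, so it is Ricci flat. The real Euler field $X_i$ of $\zeta$ is a gradient homothety with $\nabla X_i={\rm id}$. We let $J_i$ be the complex structure. The complex signature of $C_1$ is $(2,1)$, with $X_1$ timelike, and the other factors are positive definite. So $F$ is Lorentzian and the $N(J_\sigma,z)$ are strictly pseudoconvex.

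Put $\Pi_i=\langle X_i,J_iX_i\rangle^\perp\cap T_i$, a positive definite complex plane. The curvature of $C_i$ annihilates $X_i$ and $J_iX_i$. As $C_i$ is K\"ahler and Ricci flat, its curvature operators lie in ${\bf su}(\Pi_i)={\bf su}(2)$, whose nonzero elements are invertible on $\Pi_i$. If $C_i$ were flat, $\Sigma_i$ would have constant holomorphic sectional curvature. Being compact and simply connected, it would be $\C{\bf P}^2$, which it is not. We may therefore choose $z$ where the curvatures of $C_1,\dots,C_k$ are all nonzero. Then ($*$) holds with $d=4$. For sections $\xi,\eta$ of $\Pi_i$ we have
$$h(\nabla_\xi\eta,X_i)=-h(\xi,\eta),\qquad h(\nabla_\xi\eta,J_iX_i)=-h(J_i\xi,\eta),$$
so $S_i=T_i$.

By ($*$), any $J\in\J$ preserves the definite plane $\langle X_i,J_iX_i\rangle$. Hence $JX_i=\pm J_iX_i$. The null hypersurface projects submersively to $C_i$, because some $X_j$ with $j\neq i$ is non-null. The differential of this projection is $\nabla X_i$. Differentiating, we get $J=\tau_i(J)J_i$ on $T_i$ with $\tau_i(J)=\pm1$. This defines $\tau$.

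Let a conformal germ take $T_i$ to $T_j$. Its factor is positive, since $F$ is Lorentzian. It lifts to the null hypersurface, preserving $h$, $\nabla$ and $X$. The lift takes $\nabla X_i$ to $\nabla X_j$, so it descends to a local isometry $C_i\to C_j$. This isometry takes $X_i$ to $X_j$ and, by the preceding paragraph, $J_i$ to $\pm J_j$. Dividing by the flows of $X_i$ and $J_iX_i$ we obtain a holomorphic or antiholomorphic local isometry $\Sigma_i\to\Sigma_j$. A local isometry between complete, simply connected, analytic Riemannian manifolds extends to a global one \cite[Chapter VI, \S6]{KN}. The extension is again holomorphic or antiholomorphic. By the choice of the surfaces, $i=j$ and the sign is $+$. This gives (\ref{tau}) and proves Theorem 2.\done

{\bf Example}\\
Let $Y_m(x;a,b)$ be the general solution of $y''=y^m$. For $n=4$ the two systems constructed above have the general solutions
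\begin{align*}
u&=Y_2(x^1;c_1,c_2)+c_5\big(x^4+x^3\,Y_3(x^2;c_3,c_4)\big),\\
u&=Y_2(x^1;c_1,c_2)+x^4\big(c_5+c_4\,Y_3(c_3;x^2,x^3)\big).
\end{align*}
This follows from formula (\ref{inc}) of the Appendix. Variables and constants have been exchanged in the second term only.

{\bf Remark} For $n\ge4$ uniqueness fails even modulo arbitrary analytic continuation. In the construction for differential equations, a parallel tractor is annihilated by $\Omega$. So it is orthogonal to every $\Pi_i$, and hence to every $S_i$. The parallel tractors are therefore spanned by $T_0$ and the $v_i$. On this space the eigenvalues $\pm1$ of $J_\sigma$ have multiplicities $r+\#\{i:\sigma_i=\pm1\}$. The unordered pair of multiplicities is unchanged by duality and by analytic continuation. It distinguishes $\sigma=(1,1,\dots,1)$ from $\sigma=(-1,1,\dots,1)$.

\section{Second order ODEs and CR structures of low dimension}

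In the lowest dimensions we can also control the shifts, and no point is excluded.

\begin{theorem}
(i) Two germs of strictly pseudoconvex CR structures of dimension 3 or 5 have the same Fefferman germ if and only if they are equivalent or conjugate.

(ii) Let two germs of second order ODEs have the same Fefferman germ. After replacing either or both by their duals, one of the following holds.
\begin{itemize}
\item The germs are point equivalent.
\item Both equations are cubic in $y'$, and a point transformation takes one to the other. It matches the base points $(x,y)$, though possibly not the slopes $y'$.
\end{itemize}
The second alternative is needed only if the Fefferman metric is conformally Einstein on a dense open set.
\end{theorem}

If $W=0$ near $z$, both Cartan connections are flat and the germs are equivalent. So assume that $W\neq0$ at points arbitrarily close to $z$. By (A), every $K_B$ with $B\in\z$ lies in the kernel of $W$. We use two elementary observations. First, in dimension 4 the kernel of a nonzero Weyl tensor is totally null, since otherwise $W$ would be a Weyl tensor on a nondegenerate 3-dimensional space. Second, if $K\neq0$ and $fK$ are both conformal Killing, the symmetric product of $\der f$ and $g(K,\cdot)$ is a multiple of $g$, so $f$ is constant.

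For (i), let $J\in\J$ and let $B\in\z$ anticommute with $J$. Then $JB$ is skew, so $K_B\perp K_J$. We claim that $K_B$ is proportional to $K_J$ on some open set. For $n=1$ this follows from the first observation, since $F$ is Lorentzian. For $n=2$, the tensor induced by $W$ on $K_J^\perp/K_J=H$ is the Chern-Moser tensor \cite{CG1}. It is nonzero on some open set because the structure is not flat. Its operators lie in ${\bf su}(2)$, so there it has no kernel, and the claim follows.

By the second observation $B$ is a constant multiple of $J$, hence zero. Applying this to $B=A+JAJ$ shows that every $A\in\z$ commutes with $J$. So $Z$ acts trivially on $\J$, and by Lemma 1 the set $\J$ consists of the $J_\sigma$. By Lemma 2 only one summand is nonflat, and Lemma 4 completes the proof of (i).

For (ii), the first observation gives $h(BX,B'X)=0$ on an open set, for all $B,B'\in\z$. By (C) the quadratic form $h(B\xi,B'\xi)$ vanishes on an open subset of $\Q$, so it is a multiple of $h$. This means that
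\begin{equation}\label{cl}
BB'+B'B\ \mbox{ is a scalar for all }B,B'\in\z .
\end{equation}
Let $J$ correspond to the first equation, and let $E_\pm$ be its eigenbundles, of rank 3. Under ${\rm ad}\,J$ we have $\z=\z_0\oplus\z_+\oplus\z_-$. Here $\z_0$ commutes with $J$, while $\z_\pm$ annihilates $E_\pm$ and maps $E_\mp$ to $E_\pm$. By (\ref{cl}), $\z_0=\R J$. A nonzero $B_\pm\in\z_\pm$ is given by a skew $3\times3$ matrix, so it has rank 2. If both $B_+$ and $B_-$ were nonzero, $B_+B_-$ would have rank 1 or 2 on $E_+$, contradicting (\ref{cl}). Replacing $J$ by $-J$ if necessary, we have $\z_-=0$ and
$$\J=\{\pm J+B:\ B\in\z_+\}.$$
If $\z_+=0$ the first alternative holds.

Suppose that $0\neq B\in\z_+$. The Cartan connection takes values in ${\bf sl}(3,\R)$, so $\Lambda^2E_+\cong E_-$ as bundles with connection. Thus $B$ gives a nonzero parallel tractor, and hence an Einstein metric on a dense open set \cite{BEG}. Up to duality, the second equation corresponds to some $J'\in J+\z_+$, which has the same eigenbundle $E_+$ as $J$.

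Let $\mathcal D\subset TF$ be the image of $E_+\cap X^\perp$. By (B) it is the preimage of the line $\R\partial_p$ for both equations. Its leaf space $P$ is therefore the $(x,y)$-plane of both. By the second observation, $K_J$ and $K_B$ span $\mathcal D$ on a dense set, so $\Omega(\mathcal D,\cdot)=0$. Consequently the rank 3 bundle $T/E_+$ descends to $P$ together with its connection. The line spanned by the class of $X$ is parallel along $\mathcal D$, so it descends too. If $\hat X$ spans this line, $\nabla\hat X$ maps $TP$ isomorphically to $(T/E_+)/\hat X$. Hence the condition
\begin{equation}\label{cub}
\hat X\wedge\nabla_{\dot c}\hat X\wedge\nabla_{\dot c}\nabla_{\dot c}\hat X=0
\end{equation}
on curves $c$ in $P$ is a second order ODE. It is cubic in $y'$ in any coordinates, and it depends only on $E_+$.

Write $X=X_++X_-$ with $X_\pm\in E_\pm$. Along a lift to $F$ of a solution of the first equation we have $\nabla X\in E_-+\R X$. So the line $\R X_+$ is parallel along the lift, and so is the plane $E_-\cap X_+^\perp$. This plane contains $X_-$, which is congruent to $X$ modulo $E_+$. Thus the solution satisfies (\ref{cub}). The same argument applies to $J'$, so both equations coincide with (\ref{cub}).\done

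\section{Appendix}

We verify statements (1)--(3) of Section 4. Let $f=y^m$ with an integer $m\ge2$, and put
$$e^1=\der y-p\der x,\qquad e^2=\der p-f\der x,\qquad e^3=\der s,\qquad e^4=s\,\der x.$$
The metric (\ref{gf}) is $g=2(e^1e^3+e^2e^4)$. The connection given by
\begin{align*}
\nabla^ge^1&=\der x\otimes e^2,&\nabla^ge^2&=f'\,\der x\otimes e^1,\\
\nabla^ge^3&=-f'\,\der x\otimes e^4,&\nabla^ge^4&=-\der x\otimes e^3
\end{align*}
is metric and torsion-free. Its Riemann tensor is a nonzero constant multiple of
\begin{equation}\label{riem}
\frac{y^{m-2}}{s}\,\beta\otimes\beta,\qquad\beta=e^1\wedge e^4 .
\end{equation}
Since $e^1$ and $e^4$ span a null plane, $g$ is Ricci flat.

The line $\R\beta$ is determined by the curvature. As
$$\nabla^g\beta=\der x\otimes(e^2\wedge e^4-e^1\wedge e^3),$$
it is parallel exactly in the directions tangent to the hypersurfaces $x={\rm const}$. Along these hypersurfaces all $e^a$ are parallel. So they are totally geodesic, with affine coordinates $(y,p,s)$, and $\beta$ is parallel along them. A local homothety between the metrics with exponents $m$ and $m'$ therefore restricts to an affine map between two such hypersurfaces. By (\ref{riem}) this map takes $y^{m'-2}/s$ to a constant multiple of $y^{m-2}/s$. Comparing the degrees of these rational functions gives $m=m'$. This proves (3).

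For vector fields $\xi,\eta$ on $M$, the Levi-Civita connection of (\ref{amb}) is given by
$$\nabla_\xi\eta=\nabla^g_\xi\eta-t\,g(\xi,\eta)\partial_w,\qquad\nabla_\xi\partial_t=\xi/t,\qquad\nabla_{\partial_t}\partial_t=0,\qquad\nabla\partial_w=0.$$
Hence $\nabla X={\rm id}$, and the curvature is that of $g$, extended by zero on $\partial_t$ and $\partial_w$. In particular (\ref{amb}) is Ricci flat. By (\ref{riem}) its curvature operators are the multiples of a single operator. The image of this operator is $\Pi=\langle\partial_s,\partial_p\rangle$, spanned by the $g$-duals of $e^1$ and $e^4$. Differentiating these two vectors along $\partial_x$ gives the duals of $e^2$ and $-e^3$ modulo $\partial_w$. Also $\nabla_{\partial_y}\partial_s=-t\partial_w$. So the smallest parallel subbundle containing $\Pi$ is $TM\oplus\R\partial_w=\partial_w^\perp$. Only derivatives along $M$ were used, and these directions are tangent to the null hypersurface of the product. This proves (2).

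Finally put
$$(\alpha^1,\alpha^2,\alpha^3)=(te^1,\ te^2,\ \der t),\qquad(\alpha_1,\alpha_2,\alpha_3)=(\der(ts),\ ts\,\der x,\ \der w-ts\,e^1).$$
The metric (\ref{amb}) equals $2\sum\alpha^a\alpha_a$, and
$$\sum\alpha_a\wedge\alpha^a=\der(t^2s\,e^1+w\,\der t).$$
Both triples of forms are integrable. The first has the first integrals $t,a,b$, where $y=Y_m(x;a,b)$ and $p=\partial_xY_m$. The second has the first integrals $x$, $\mu=ts$ and $\nu=w-tsy$. Let $J=1$ on the kernel of the $\alpha^a$ and $J=-1$ on the kernel of the $\alpha_a$. This is a skew involution with integrable eigenbundles and closed fundamental 2-form, so it is parallel. Clearly $J\partial_w=\partial_w$, which proves (1).

In terms of the first integrals,
\begin{equation}\label{inc}
\tfrac12h(X,X)=t\,\big(\nu+\mu\,Y_m(x;a,b)\big).
\end{equation}
Equating to zero the sum of these expressions for $m=2$ and $m=3$, and solving for the ratio $u=-\nu/\mu$ of the first factor, gives the Example of Section 4.

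\end{document}
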